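# A Short Proof of the Affine-Independence Theorem for Discrete Choice Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Narita, and Saito proved that random-coefficient additive random utility models can approximate every random utility model across choice sets exactly when the characteristic vectors are affinely independent. This paper gives a short, self-contained proof under the same assumptions. Necessity, the hard direction, comes from comparing two agents who have the same coefficients and independent shocks. The argument needs no geometry of the random utility polytope, no reduction to finite mixtures, and no limits of models. It also gives an explicit lower bound on the approximation error, uniform over coefficient distributions and fixed effects.

## 1 Introduction

Mixed logit and related models are popular because random coefficients let them describe many patterns of substitution. It is natural to ask whether they can approximate every pattern that a population of utility maximizers could produce. Chang, Narita, and Saito (2022), henceforth CNS, settled this question for a finite set $J$ of alternatives.

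In their setting, alternative $j$ has utility $u_j=\beta\cdot x_j+\eta_j+\varepsilon_j$. Here $x_j$ lists observed characteristics, $\beta$ is a random coefficient vector, $\eta_j$ is a fixed effect, and $\varepsilon$ is a vector of shocks. If the $x_j$ are affinely independent, every random utility model can be approximated. Otherwise, a single random utility model is out of reach for every shock distribution with a density and convex support, however the coefficient distribution and the fixed effects are chosen.

This paper proves the second statement by a direct estimate. An affine dependence among the $x_j$ gives a weighted sum of utilities, $a\cdot u$, that does not involve $\beta$. Order the alternatives by their weights $a_j$, and suppose that half the population has decreasing utilities and half has increasing utilities. The sign of $a\cdot u$ tells the halves apart, so an agent's shock alone determines her half. Now take a shock $\varepsilon$ from the first half and a shock $\varepsilon'$ from the second, and give both the same $\beta$. Then $\varepsilon-\varepsilon'$ is a decreasing vector minus an increasing one, so it is decreasing. A convex support with nonempty interior always contains pairs for which this fails. The formal proof is this argument with error terms.

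Section 2 gives the definitions. Section 3 states the theorem and discusses two extensions in CNS, one of which needs a correction. Section 4 gives the explicit error bound. Proofs are in the appendix, where Sections A and B contain the entire proof of the theorem.

### Related Literature

The closest work, and the only earlier proof I know, is that of CNS. (Numbered references are to their version of August 2026.) Their proof of necessity has five parts:

1. A theorem of the alternative produces a ranking that no coefficient vector represents (Lemma 3).
2. Tightness, subsequences, Fatou's lemma, and convexity of the support rule out models with nonrandom coefficients (Lemma 4).
3. An induction on $|J|$ shows that a ranking and its reverse are adjacent vertices of the random utility polytope (Lemma 5).
4. An induction on dimension and Carathéodory's theorem reduce arbitrary mixtures to finite ones (online appendix).
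5. A second subsequence argument combines these facts (Lemma 6).

The proof below uses none of these results. It works with one arbitrary random-coefficient model throughout. Its tools are union bounds, independence, and elementary facts about the interior of a convex set.

Several ideas are borrowed. The target, a mixture of a ranking and its reverse, is due to CNS. So are the ideas of sorting the weights of an affine dependence and of drawing a contradiction from a segment in the support. Step 1 below is a quantitative form of their adjacency lemma; see Doignon and Saito (2023) and Turansick (2022) on adjacency and unique representation in general. CNS also use a subtraction, of two coefficient vectors that share fixed effects. Here the subtraction is of two shocks that share a coefficient vector, a device familiar from panel data (e.g., Manski, 1987). What shortens the proof is combining this device with the fact that $a\cdot u$ is free of $\beta$.

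The proof of sufficiency is the scaling argument of McFadden and Train (2000) and CNS, written directly. I claim no novelty for it.

## 2 Model

The setting is that of CNS.

**Alternatives and choice sets:** $J$ is a finite set with $n=|J|\ge3$. The collection $\mathcal D$ of choice sets consists of nonempty subsets of $J$ and includes every subset of size two or three.

**Explanatory variables:** Each $j\in J$ has a vector $x_j\in\mathbf R^K$. These vectors are *affinely dependent* if some nonzero $a\in\mathbf R^J$ satisfies $\sum_j a_j=0$ and $\sum_j a_jx_j=0$. Otherwise they are *affinely independent*.

**Stochastic choice functions:** A stochastic choice function $\rho$ gives a probability distribution $\rho(D,\cdot)$ on each $D\in\mathcal D$. Closure, written $\operatorname{cl}$, refers to the distance
$$\|\rho-\rho'\|_\infty=\max_{j\in D\in\mathcal D}|\rho(D,j)-\rho'(D,j)|.$$

**Rankings:** A ranking is a bijection $\pi:J\to\{1,\dots,n\}$, with larger values preferred. Its reverse is $\pi^-=n+1-\pi$. The stochastic choice function $\rho^\pi$ selects the $\pi$-best element of each choice set with probability one.

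**Definition 1.** A *random utility model* is a mixture $\sum_\pi\nu(\pi)\rho^\pi$, where $\nu$ is a probability distribution on rankings. Write $\mathcal P_r$ for the set of these mixtures.

**Definition 2.** A Borel probability measure on $\mathbf R^J$ is *standard* if it has a Lebesgue density and convex support. Write $\mathcal M$ for the set of standard measures.

**Definition 3.** Let $\mu\in\mathcal M$ and $\eta\in\mathbf R^J$. Take independent random vectors $\beta\sim m$ and $\varepsilon\sim\mu$, where $m$ is any Borel probability measure on $\mathbf R^K$. The *random-coefficient additive random utility model* with fixed effects $\eta$ is given by
$$u_j=\beta\cdot x_j+\eta_j+\varepsilon_j,\qquad \rho(D,j)=\Pr\big(u_j>u_l\text{ for all }l\in D\setminus\{j\}\big).\tag{1}$$
Write $\mathcal P_{ra}(\eta|\mu)$ for the set of such $\rho$ as $m$ varies.

By Fubini's theorem, (1) agrees with the integral formula of CNS. Since $\varepsilon$ has a density and is independent of $\beta$, ties among the $u_j$ have probability zero.

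## 3 Main Result

**Theorem 1** (CNS, Theorem 1).

*(i) If the vectors $(x_j)_{j\in J}$ are affinely independent, then $\mathcal P_r\subset\operatorname{cl}\mathcal P_{ra}(0|\mu)$ for every $\mu\in\mathcal M$.*

*(ii) If they are affinely dependent, then there exists $\rho^*\in\mathcal P_r$ such that, for every $\mu\in\mathcal M$,*
$$\rho^*\notin\operatorname{cl}\bigcup_{\eta\in\mathbf R^J}\mathcal P_{ra}(\eta|\mu).$$

The target $\rho^*$ in (ii) does not depend on $\mu$. The shocks may be correlated, asymmetric, or bounded. No moments are assumed, and the fixed effects may diverge along an approximating sequence.

### 3.1 Unrepresentable Rankings

A ranking $\pi$ is *representable* if some $\beta$ satisfies $\beta\cdot x_j>\beta\cdot x_l$ whenever $\pi(j)>\pi(l)$. The proof of Theorem 1 uses one convenient ranking, but it applies to any unrepresentable one.

**Proposition 1** (CNS, Proposition 2). *Let $\pi$ be unrepresentable, $\alpha\in(0,1)$, and $\mu\in\mathcal M$. Then $\alpha\rho^\pi+(1-\alpha)\rho^{\pi^-}$ has a neighborhood disjoint from $\operatorname{cl}\bigcup_{\eta\in\mathbf R^J}\mathcal P_{ra}(\eta|\mu)$.*

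### 3.2 Menu-dependent Fixed Effects

Theorem 1, here as in CNS, concerns fixed effects that are the same in all choice sets. Section 3.2 of CNS asserts that the theorem persists when $\eta_j$ is replaced by $\eta_{(D,j)}$, provided the effects agree across the choice sets inside one fixed triple $T\subset J$. Let $\mathcal F_T$ be the class of all such effects, that is, those with $\eta_{(D,j)}=\eta_{(E,j)}$ whenever $D,E\subset T$ and $j\in D\cap E$. For this class, only the characteristics in $T$ matter.

**Proposition 2.**

*(i) If $(x_j)_{j\in T}$ are affinely dependent, the conclusion of Theorem 1(ii) holds with the union taken over $\mathcal F_T$.*

*(ii) Otherwise, $\mathcal P_r\subset\operatorname{cl}\bigcup_{\eta\in\mathcal F_T}\mathcal P_{ra}(\eta|\mu)$ for every $\mu\in\mathcal M$.*

The asserted extension therefore needs the hypothesis in (i). For example, it fails when the $x_j$ are the four corners of a square. This does not affect Theorem 1.

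## 4 Bounding Approximation Errors

The proof of Theorem 1(ii) bounds the error from below in terms of a probability involving two independent shocks. That probability is easy to estimate when $\mu$ is exchangeable, meaning invariant under permutations of the coordinates. Mixed logit and probit with iid shocks are examples.

**Corollary 1.** *Let $\pi$ be unrepresentable and let $\mu\in\mathcal M$ be exchangeable. For all $\eta\in\mathbf R^J$ and $\rho\in\mathcal P_{ra}(\eta|\mu)$,*
$$\Big\|\rho-\tfrac12\rho^\pi-\tfrac12\rho^{\pi^-}\Big\|_\infty\ \ge\ \frac1{2(n-1)}\Big(\frac14-\frac1{n!}\Big).$$

With four alternatives, as in the application of CNS, some choice probability must be wrong by at least $5/144$. I do not claim that this constant is sharp. CNS compute errors for these targets, in a Euclidean metric, over a grid of fixed effects. Such computations bound the smallest error from above, whereas Corollary 1 gives a lower bound valid for all fixed effects.

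## Appendix: Proofs

### A Proof of Theorem 1(i)

Let $\rho=\sum_\pi\nu(\pi)\rho^\pi$ and fix $j_0\in J$. The vectors $x_j-x_{j_0}$, $j\ne j_0$, are linearly independent. So for each ranking $\pi$ there is $\beta_\pi$ with $\beta_\pi\cdot(x_j-x_{j_0})=\pi(j)-\pi(j_0)$ for all $j$.

Draw $\pi\sim\nu$ independently of $\varepsilon$, and let $\rho_k$ be the model (1) with $\beta=k\beta_\pi$ and $\eta=0$. Then
$$u_j-u_l=k\big(\pi(j)-\pi(l)\big)+\varepsilon_j-\varepsilon_l.$$
Thus $u$ orders the alternatives as $\pi$ does whenever $\max_{j,l}|\varepsilon_j-\varepsilon_l|<k$. Hence, as $k\to\infty$,
$$\|\rho_k-\rho\|_\infty\le\Pr\Big(\max_{j,l}|\varepsilon_j-\varepsilon_l|\ge k\Big)\to0.\qquad\blacksquare$$

### B Proof of Theorem 1(ii)

Take $a\ne0$ with $\sum_ja_j=0$ and $\sum_ja_jx_j=0$. Label the alternatives $1,\dots,n$ so that $a_1\ge\dots\ge a_n$, and let
$$C=\{w\in\mathbf R^n: w_1>\dots>w_n\}.$$
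Since $a_1>a_n$, Chebyshev's identity $n(a\cdot w)=\sum_{j<l}(a_j-a_l)(w_j-w_l)$ shows that $a\cdot w>0$ on $C$. From now on, the only properties of $a$ used are
$$\sum_ja_jx_j=0\qquad\text{and}\qquad a\cdot w>0\ \text{ for all }w\in C.\tag{2}$$

Let $\pi$ rank the alternatives $1,\dots,n$ from best to worst. Fix any $\alpha\in(0,1)$, for instance $1/2$, and set
$$\rho^*=\alpha\rho^\pi+(1-\alpha)\rho^{\pi^-}.$$

Now let $\mu\in\mathcal M$, and let $\varepsilon,\varepsilon'$ be independent draws from $\mu$. Hyperplanes are $\mu$-null, so there is $t$ with $\Pr(a\cdot\varepsilon>t)=\alpha$ and $\Pr(a\cdot\varepsilon<t)=1-\alpha$. Define
$$\kappa=\Pr\big(a\cdot\varepsilon>t>a\cdot\varepsilon',\ \ \varepsilon-\varepsilon'\notin C\big).$$
This number depends on neither $m$ nor $\eta$. It therefore suffices to show that, for every $\eta$ and every $\rho\in\mathcal P_{ra}(\eta|\mu)$,
$$\|\rho-\rho^*\|_\infty\ \ge\ \frac{\kappa}{2(n-1)}\ >\ 0.\tag{3}$$
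Fix such a $\rho$, with $u$ as in (1) and with $\beta,\varepsilon,\varepsilon'$ independent. Put $\delta=\|\rho-\rho^*\|_\infty$ and $\theta=(n-1)\delta$.

**Step 1:** $\Pr(u\in C)\ge\alpha-\theta$ and $\Pr(u\in-C)\ge1-\alpha-\theta$.

*Proof.* Call $j\in\{2,\dots,n-1\}$ a *peak* if $u_j>\max\{u_{j-1},u_{j+1}\}$. Since $\rho^*$ never selects $j$ from $\{j-1,j,j+1\}$, the probability that some peak exists is at most $(n-2)\delta$.

If there are no peaks and no ties, then $u_{j-1}<u_j$ implies $u_j<u_{j+1}$. In that case $u_{n-1}>u_n$ forces $u\in C$, and $u_1<u_2$ forces $u\in-C$. The choice sets $\{n-1,n\}$ and $\{1,2\}$ give $\Pr(u_{n-1}>u_n)\ge\alpha-\delta$ and $\Pr(u_1<u_2)\ge1-\alpha-\delta$. Subtracting $(n-2)\delta$ from each bound proves the claim. $\square$

**Step 2:** $\Pr(a\cdot\varepsilon>t,\ u\notin C)\le2\theta$ and $\Pr(a\cdot\varepsilon<t,\ u\notin-C)\le2\theta$.

*Proof.* Let $G=\{a\cdot u>0\}$ and $H=\{a\cdot\varepsilon>t\}$. By (2), $G$ contains $\{u\in C\}$ and is disjoint from $\{u\in-C\}$. So Step 1 gives $\Pr(G)\le\alpha+\theta$.

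Also by (2), $G=\{a\cdot\varepsilon>-a\cdot\eta\}$. Since $\eta$ is not random, one of $G$ and $H$ contains the other, and so $\Pr(G\cup H)\le\alpha+\theta$. Therefore
$$\Pr\big(H\cap\{u\notin C\}\big)\le\Pr(G\cup H)-\Pr(u\in C)\le2\theta.$$
For the second bound, repeat the argument with $\{a\cdot u<0\}$, $\{a\cdot\varepsilon<t\}$, $-C$, and $1-\alpha$ in place of $G$, $H$, $C$, and $\alpha$. $\square$

**Step 3:** $\kappa\le2\theta$.

*Proof.* Let $u'_j=\beta\cdot x_j+\eta_j+\varepsilon'_j$, with the same $\beta$ as in $u$. Then $(\varepsilon',u')$ has the same distribution as $(\varepsilon,u)$. If $u\in C$ and $u'\in-C$, then $\varepsilon-\varepsilon'=u-u'\in C$. So on the event defining $\kappa$, either $u\notin C$ or $u'\notin-C$. By independence and Step 2,
$$
\begin{aligned}
\kappa&\le\Pr(a\cdot\varepsilon>t,\ u\notin C)\Pr(a\cdot\varepsilon'<t)+\Pr(a\cdot\varepsilon'<t,\ u'\notin-C)\Pr(a\cdot\varepsilon>t)\\
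&\le2\theta(1-\alpha)+2\theta\alpha=2\theta.\qquad\square
\end{aligned}
$$

**Step 4:** $\kappa>0$.

*Proof.* The support $S$ of $\mu$ is convex and lies in no hyperplane, so its interior is convex and dense in $S$. By the choice of $t$, the set $S$ has points strictly on each side of the hyperplane $\{w:a\cdot w=t\}$. Hence so does its interior, which therefore contains a point $z$ with $a\cdot z=t$.

Choose $d$ in the nonempty open set $\{d:d_2>\max\{d_1,d_3\}\}$ with $a\cdot d\ne0$. Neither $d$ nor $-d$ lies in $\operatorname{cl}C$. After a change of sign if needed, $a\cdot d>0$ and $d\notin\operatorname{cl}C$. For small $r>0$, the points $p=z+rd$ and $q=z-rd$ lie in $S$ and satisfy
$$a\cdot p>t>a\cdot q,\qquad p-q\notin\operatorname{cl}C.$$
These conditions are open, so they hold throughout $U\times V$ for some open sets $U\ni p$ and $V\ni q$. Because $p,q\in S$, it follows that $\kappa\ge\mu(U)\mu(V)>0$. $\square$

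Steps 3 and 4 give (3), which completes the proof of Theorem 1. $\blacksquare$

### C Proofs of Proposition 1 and Corollary 1

Label the alternatives $1,\dots,n$ from best to worst under $\pi$. Unrepresentability means that the subspace $\{(\beta\cdot x_j)_j:\beta\in\mathbf R^K\}$ misses the open convex set $C$. By the separation theorem (Rockafellar, 1970, Theorem 11.2), some hyperplane contains this subspace and has $C$ strictly on one side. Its normal $a$, suitably oriented, satisfies (2). Hence (3) holds for $\pi$ and every $\alpha\in(0,1)$, which proves Proposition 1.

If $\mu$ is exchangeable, the $n!$ strict orderings of the coordinates of $\varepsilon-\varepsilon'$ are equally likely. Thus
$$\kappa\ge\Pr(a\cdot\varepsilon>t>a\cdot\varepsilon')-\Pr(\varepsilon-\varepsilon'\in C)=\alpha(1-\alpha)-\frac1{n!}.$$
Taking $\alpha=1/2$ in (3) proves Corollary 1. $\blacksquare$

### D Proof of Proposition 2

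(i) The marginal of $\mu$ on $\mathbf R^T$ has a density. Its support is the closure of the projection of the support of $\mu$, so it is convex. On choice sets inside $T$, the effects in $\mathcal F_T$ do not depend on the choice set. Apply Theorem 1(ii) with $T$ in place of $J$, and extend the two rankings in the resulting target to $J$ in any way.

(ii) This part uses the following theorem of Norets and Takahashi (2013). If a random vector $\xi\in\mathbf R^D$ has a density, then for every strictly positive probability vector $p$ on $D$ there is $v\in\mathbf R^D$ such that
$$p_j=\Pr\big(v_j+\xi_j>v_l+\xi_l\text{ for all }l\in D\setminus\{j\}\big)\quad\text{for all }j\in D.$$

Let $\rho=\sum_\pi\nu(\pi)\rho^\pi$. As in Section A, choose $\beta_\pi$ with $\beta_\pi\cdot(x_j-x_l)=\pi(j)-\pi(l)$ for all $j,l\in T$, and let $\beta=k\beta_\pi$ with $\pi\sim\nu$ independent of $\varepsilon$. Set $\eta_{(D,j)}=0$ for $D\subset T$. By the argument of Section A, the error on these choice sets tends to zero as $k\to\infty$.

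For any other $D\in\mathcal D$, the vector $\xi=(\beta\cdot x_j+\varepsilon_j)_{j\in D}$ has a density. So $(\eta_{(D,j)})_{j\in D}$ can be chosen to make the choice probabilities equal to $(1-1/k)\rho(D,j)+1/(k|D|)$. The resulting $\eta$ lies in $\mathcal F_T$, and the error on these choice sets is at most $1/k$. $\blacksquare$
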